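\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\Pic}{\operatorname{Pic}}
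\newcommand{\Pico}{\operatorname{Pic}^{\mathrm o}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\kb}{\bar k}

\begin{document}

\title[When the two degenerations agree]{When the two degenerations of the Jacobian agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\'eron model, compactified Jacobian, non-reduced curve, multiple fiber}

\begin{abstract}
For a regular family of curves with arbitrary fibers and an arbitrary polarization, we give a necessary and sufficient condition for the line bundle locus of the compactified Jacobian to be the N\'eron model. In particular, a theorem of Kass holds without his hypothesis that the fibers are geometrically reduced. In genus at least $2$, a multiple fiber is an obstruction that no choice of polarization or of normal model removes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X\to B$ be a family of curves over a Dedekind scheme, with smooth generic fiber $X_\eta$ of genus $g\ge1$. The Jacobian of $X_\eta$ extends over $B$ as a smooth group scheme, the N\'eron model $N$. It also extends as a projective moduli space of sheaves. Kass \cite{Kass} proved that the line bundles in the second extension form the first, provided that $X$ is regular, the fibers are geometrically reduced, and the moduli space is fine. His theorem covers the spaces of Esteves \cite{Est01}, and those of Simpson \cite{Sim} when semi-stability and stability coincide.

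Every $X_\eta$ has a regular model, but reducedness of the fibers is a serious restriction. Already in genus $1$ it excludes all the starred Kodaira types. Kass singled out non-reduced fibers as the most interesting open case, and asked when a suitable moduli space exists. In this paper we keep only the regularity of $X$.

A \textbf{polarization} is a vector bundle $\cE$ on $X$ of positive rank with $\chi(\cE_\eta)=0$. A pure $1$-dimensional sheaf $I$ on a fiber is \textbf{semi-stable} if $\chi(I\otimes\cE)=0$ and $\chi(I'\otimes\cE)\ge0$ for every proper non-zero quotient $I'$. It is \textbf{stable} if these inequalities are strict. Slope stability in degree $0$, with respect to a relatively ample line bundle $\cL$ of degree $\delta$, is the case $\cE=\cL^{\otimes(g-1)}\oplus\cO_X^{\oplus(\delta-1)}$. We call this a \textbf{Simpson polarization}.

Semi-stable sheaves have a projective coarse moduli space $M\to B$ whose generic fiber is the Jacobian. It can have components contained in closed fibers, so we take the \textbf{compactified Jacobian} $\bar J$ to be the normalization of the closure of $M_\eta$. The \textbf{line bundle locus} $J\subset\bar J$ is the image of the semi-stable line bundles. When these are all stable, $J$ is just the open subscheme of $M$ that parameterizes line bundles, as in \cite{Kass}. We write $J=N$ to mean that $J$ is open in $\bar J$ and is the N\'eron model of its generic fiber.

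\subsection{Main Result}
The criterion is local on $B$. Pass to the strict henselization at a closed point, and write the special fiber as $X_0=dF$, where $d$ is the greatest common divisor of the multiplicities of its components. We use the following terms.
\begin{itemize}
\item The \textbf{multiplicity} of the fiber is $m:=d\cdot h^0(\cO_F)$, and the fiber is \textbf{multiple} if $m>1$. Over a perfect residue field $m=d$.
\item A divisor $0\le D\le X_0$ is \textbf{critical} if $\chi(L\otimes\cE|_D)=0$ for some semi-stable line bundle $L$ on $X_0$.
\item A \textbf{tail} is a divisor $0<A<X_0$ that has no component in common with $X_0-A$ and satisfies $A\cdot(X_0-A)=1$. The point where the two meet is a \textbf{separating node}.
\item If $X$ is minimal, a divisor $0\le D\le X_0$ is a \textbf{spine} if it is a multiple of $F$ or meets $X_0-D$ only in separating nodes. In general, $D$ is a spine if its push-forward to the minimal regular model is one.
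\end{itemize}
Finally, $Q$ denotes Raynaud's maximal separated quotient of the degree $0$ Picard functor.

\begin{theoremalpha}\label{ThmA}
Let $X\to B$ be a family of curves with $X$ regular, and let $\cE$ be any polarization. Then $J=N$ if and only if the following hold at every closed point of $B$:
\begin{enumerate}
\item[(a)] $Q$ is the N\'eron model;
\item[(b)] the fiber is not multiple, or $g=1$;
\item[(c)] every critical divisor is a spine.
\end{enumerate}
In that case $J$ is the smooth locus of $\bar J\to B$.
\end{theoremalpha}

By a theorem of Raynaud, (a) is automatic if the residue field is perfect or the family has a section. Condition (c) is a finite computation with the intersection matrix and the multi-degrees of $\cE$ and of the canonical class.

Say that a sheaf on a geometric fiber has \textbf{numerical rank $1$} if its fundamental cycle is that of the fiber. Call $\cE$ \textbf{fine} if every semi-stable sheaf of numerical rank $1$ is stable.

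\begin{corollaryalpha}\label{CorB}
Let $X\to B$ be a family of curves with $X$ regular and with arbitrary fibers.
\begin{enumerate}
\item If $\cE$ is fine, then $J=N$. For any $\cE$ and any section $\sigma$, the moduli space of $\sigma$-quasi-stable line bundles is $N$.
\item Assume the closed points of $B$ have algebraically closed residue fields. A fine polarization exists if and only if no fiber is multiple, and for $g\ge2$ it can then be taken to be a Simpson polarization. A polarization with $J=N$ exists if and only if $g=1$ or no fiber is multiple.
\end{enumerate}
\end{corollaryalpha}

Part (1) is the main theorem of \cite{Kass} with the hypothesis on the fibers deleted. Part (2) answers the existence question posed there when the residue fields are algebraically closed. Proposition~\ref{Prop:Exist} gives a sufficient condition for general residue fields.

One would like to say that every N\'eron model of a Jacobian lies in some compactified Jacobian. This is false. The obstruction in (b) persists if we change the model, and also if we replace semi-stability by any other condition that has a separated moduli space.

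\begin{theoremalpha}\label{ThmC}
Let $S$ be the spectrum of a henselian discrete valuation ring with algebraically closed residue field. Let $X\to S$ be a regular family of genus $g\ge2$ whose special fiber has multiplicity $m>1$. Put $h:=1+(g-1)/m$, so that $h<g$.
\begin{enumerate}
\item Let $Y\to S$ be a normal family with generic fiber $X_\eta$, and let $M$ be the moduli space attached to a polarization on $Y$. Any $S$-morphism $N\to M$ extending the identity maps $N_0$ to a set of dimension at most $h$. In particular, $N$ is not an open subscheme of the compactified Jacobian of $Y$.
\item Let $\cU$ be a locally closed substack of the stack of coherent sheaves on $X/S$ whose generic fiber is the stack of degree $0$ line bundles. Suppose $\cU$ has an adequate (for example, good) moduli space that is separated and of finite type over $S$. Then the line bundles on $X_0$ that lie in $\cU$ have image of dimension at most $h$.
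\end{enumerate}
\end{theoremalpha}

Such families exist in every genus $g\ge3$ (Example~\ref{Ex}). They do not exist in genus $2$, because $m$ divides $g-1$.

\subsection{Past Results}
For nodal fibers, compactified Jacobians were compared with N\'eron models by Oda--Seshadri \cite{OS}, Caporaso \cite{Cap}, and Melo--Viviani \cite{MV}, and also by Busonero (see \cite{Kass}). Later work enlarges the class of moduli spaces but still assumes that the fibers are reduced (\cite{MRV}, \cite{Viv}, \cite{FPV}). Kass proved an axiomatic version of his theorem that allows non-reduced fibers, and verified its hypotheses for genus $1$ families with a section. We know of no earlier result in higher genus. Koll\'ar \cite{Kol} studies the analogous question for minimal models of abelian varieties.

The closest precedent for Theorem~\ref{ThmA} is \cite{Cap}. There Caporaso proves criterion (c) for stable curves with the canonical polarization, in any degree. The word ``spine'' is taken from Esteves \cite{Est09}.

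Our proof runs in the opposite direction to that of \cite{Kass}. As in \cite{Cap}, we construct a morphism \emph{to} the compactified Jacobian and ask which components it contracts. The semi-stable twists of a line bundle are the minima of a quadratic function on the lattice of vertical divisors. For nodal curves this point of view is due to Oda and Seshadri. We show that chains of minima give Jordan--H\"older filtrations on any fiber, which computes the dimension of the image of each component. We then split the vectors of norm $1$ off the lattice and use adjunction to decide when this dimension is $g$. No description of the boundary of the moduli space is needed.

\subsection{Questions}
We do not know whether Theorem~\ref{ThmC}(1) holds for non-normal $Y$. When there are strictly semi-stable line bundles, we also do not know whether the normalization can always be omitted from Theorem~\ref{ThmA}. The first case to examine is that of wild fibers in genus $1$.

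\subsection{Organization}
Section~\ref{Sec:Review} recalls the quotient $Q$ and the moduli space $M$. Theorem~\ref{ThmA} is proved in Section~\ref{Sec:Main}, Corollary~\ref{CorB} in Section~\ref{Sec:Apps}, and Theorem~\ref{ThmC} in Section~\ref{Sec:Multiple}.

\section*{Conventions}

\begin{convention}
A family of curves is a flat projective morphism to a connected Dedekind scheme whose generic fiber is a smooth, geometrically connected curve of genus $g\ge1$. It is regular, or normal, if its total space is. The rank of $\cE$ is denoted by $r$.
\end{convention}

\begin{convention}
We write $S=\Spec R$ for a strictly henselian discrete valuation ring $R$ with uniformizer $\pi$ and residue field $k$. We fix an algebraic closure $\kb$. For a family over $S$, degrees and Euler characteristics of objects defined over $R$ are measured by $R$-length.
\end{convention}

\begin{convention}
For a regular family over $S$, we write $\Lambda$ for the group of divisors supported on $X_0$ and $K$ for the class of $\omega=\omega_{X/S}$. The coefficient-wise minimum and maximum of divisors are $\wedge$ and $\vee$. We use \cite[Chap.~9]{Liu} freely. In particular, $D^2\le0$ for $D\in\Lambda$, with equality exactly on $\ZZ F$, and $\chi(\cO_D)=-\frac12D\cdot(D+K)$ for $D\ge0$. If $X$ is minimal, then $K\cdot D\ge0$ for $D\ge0$.
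\end{convention}

\begin{convention}
For a proper curve $Z$ over a field, $\Pico(Z)$ is the identity component of the Picard scheme. It is smooth of dimension $h^1(\cO_Z)$ and consists of the line bundles of multi-degree $0$. Restriction to a closed subcurve is smooth and surjective on $\Pico$, because it is surjective on $H^1(\cO)$.
\end{convention}

\section{Raynaud's Quotient and Simpson's Moduli Space}\label{Sec:Review}

Let $X\to S$ be a regular family. Let $P^0$ be the degree $0$ part of the relative Picard functor, $E\subset P^0$ the schematic closure of the identity, and $Q:=P^0/E$ the fppf quotient. (This is the group called $Q^\tau$ in \cite{Kass}.) For $D\in\Lambda$, the line bundle $\cO_X(D)$ is a section of $E$.

\begin{fact}\label{Fact:Raynaud}
The sheaf $Q$ is a smooth, separated $S$-group scheme of finite type whose generic fiber is the Jacobian. It is the N\'eron model if and only if $Q(S)\to Q(\eta)$ is surjective. This is the case if $k$ is perfect or $X\to S$ has a section.
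\end{fact}

See \cite[4.1.1, 8.0.1, 8.1.2, 8.1.4]{Ray} and \cite[7.1, Thm.~1; 9.5, Prop.~3 and Thm.~4]{BLR}. An example with $Q\ne N$ is \cite[9.2.3]{Ray}.

The stack of line bundles on $X/S$ is smooth over $S$. Since $k$ is separably closed, every multi-degree that occurs on $X_{\kb}$ is therefore the multi-degree of a line bundle on $X_0$. Every line bundle on $X_0$ lifts to $X$ \cite[IV, 21.9.12]{EGA}.

Now let $X\to B$ be any family and $\cE$ a polarization. Choose a line bundle $\cA$ such that $\cH:=\cA^{\otimes r}\otimes(\det\cE)^{-1}$ is relatively ample. For a sheaf $I$ on a fiber,
\[
\chi(I\otimes\cE)=r\chi(I\otimes\cA)-\deg_I\cH,
\]
where $\deg_I$ is the degree on the fundamental cycle of $I$. So $I$ is (semi-)stable exactly when $I\otimes\cA$ is slope (semi-)stable for $\cH$, of slope $1/r$. For reduced curves this translation is in \cite{Ale}. Let $M$ be the moduli space of those semi-stable $I$ that have the same $\cH$-degree as a fiber.

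\begin{fact}[\cite{Sim}, \cite{Mar}, {\cite[Thm.~4.1]{Lan}}]\label{Fact:Simpson}
The scheme $M$ is projective over $B$ and has these properties.
\begin{enumerate}
\item A flat family of such sheaves over a $B$-scheme $T$ defines a morphism $T\to M$, functorially in $T$.
\item The geometric points of $M$ are the S-equivalence classes of such sheaves, two sheaves being S-equivalent if they have the same Jordan--H\"older factors.
\item A point of $M$ with values in a discrete valuation ring comes from a family after an extension of that ring.
\item The stable sheaves form an open subscheme, which represents the \'etale sheaf associated to the functor of families of stable sheaves.
\end{enumerate}
\end{fact}

The references assume that $B$ is of finite type over a universally Japanese ring. For general $B$, we descend the data to a scheme of finite type over $\ZZ$ and pull the moduli space back. The listed properties are preserved by base change, and we use no others.

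The generic fiber $M_\eta$ is the Jacobian. The normalization $\bar J$ of its closure is finite over $M$. Indeed, $M_\eta$ is smooth, so finiteness can be checked after completing $B$ at the finitely many points with singular fiber, and complete discrete valuation rings are excellent.

Choose a scheme $U$ with a smooth surjection onto the stack of fiber-wise semi-stable line bundles. It is smooth over $B$, hence normal, and $U_\eta\to M_\eta$ is smooth. So $U\to M$ lifts uniquely to $\bar J$. By definition $J$ is the image of this lift, which does not depend on $U$. The stable line bundles form a $B$-smooth open subscheme of $M$, over which $\bar J\to M$ is an isomorphism. This justifies the description of $J$ in the introduction.

The formation of $\bar J$ and $J$ commutes with strict henselization. The property $J=N$ can be checked after strict henselization at the closed points \cite[1.2, Prop.~4; 7.2, Thm.~1]{BLR}. It is therefore enough to prove Theorem~\ref{ThmA} over $S$.

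\section{The Main Theorem}\label{Sec:Main}

Throughout this section $X\to S$ is a regular family and $\cE$ is a polarization. A pure $1$-dimensional closed subscheme of $X_0$ is a divisor on $X$. Hence the pure quotients of a line bundle $L$ on $X_0$ are the restrictions $L|_D$ with $0<D\le X_0$.

A divisor $D>0$ is \textbf{$1$-connected} if $D'\cdot D''>0$ whenever $D=D'+D''$ with $D',D''>0$. The next lemma is due to Ramanujam \cite{Ram}. We include the proof because $k$ may be imperfect.

\begin{lemma}\label{Lem:Field}
If $0<D\le X_0$ is $1$-connected, then $k_D:=H^0(\cO_D)$ is a field.
\end{lemma}
\begin{proof}
Let $s\in k_D$ be non-zero. The sheaf $s\cO_D$ is a pure quotient of $\cO_D$, so it is $\cO_{D'}$ for some $0<D'\le D$. Put $D''=D-D'$. Since $s\cO_D$ is killed by the ideal of $D'$, it lies in the subsheaf $\cO_{D'}(-D'')$ of $\cO_D$, with finite colength. Comparing Euler characteristics gives $D'\cdot D''\le0$. Hence $D''=0$ and multiplication by $s$ is injective. So the finite $k$-algebra $k_D$ is a domain.
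\end{proof}

For such a $D$ the extension $k_D/k$ is purely inseparable. We put
\[
\bar D:=D\otimes_{k_D}\kb,
\]
a closed subscheme of $X_{\kb}$ with $h^0(\cO_{\bar D})=1$. The degree of every line bundle on $D$ is divisible by $[k_D:k]$.

The divisor $F$ is $1$-connected, since $D\cdot(F-D)=-D^2>0$ for $0<D<F$. Thus $m=d\,[k_F:k]$. From $1-g=d\chi(\cO_F)=m\chi(\cO_{\bar F})$ we get
\begin{equation}\label{Eq:GenusF}
\dim\Pico(\bar F)=1+\frac{g-1}{m}.
\end{equation}

\begin{definition}
A function $\psi\colon\Lambda\to\QQ$ is \textbf{admissible} if $\psi(D)=\ell(D)-\frac12D^2$ with $\ell$ linear and $\ell(X_0)=0$. If $\psi\ge0$, a \textbf{chain} for $\psi$ is a sequence $0=Z_0<Z_1<\dots<Z_s=X_0$ of zeros of $\psi$. Its \textbf{steps} are the divisors $D_j=Z_j-Z_{j-1}$. A chain is \textbf{connected} if its steps are $1$-connected, and \textbf{maximal} if it cannot be refined.
\end{definition}

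An admissible function satisfies $\psi(D+F)=\psi(D)$ and
\begin{equation}\label{Eq:Quad}
\psi(Z+D')+\psi(Z+D'')-\psi(Z)-\psi(Z+D'+D'')=D'\cdot D''.
\end{equation}
Effective divisors without common components have non-negative intersection number. So \eqref{Eq:Quad} gives
\begin{equation}\label{Eq:Submod}
\psi(D\wedge D')+\psi(D\vee D')\le\psi(D)+\psi(D').
\end{equation}

\begin{lemma}\label{Lem:Lattice}
Let $\psi$ be admissible.
\begin{enumerate}
\item The function $\psi$ attains its minimum on $\Lambda$. If $\psi(D)\ge0$ for $0\le D\le X_0$, then $\psi\ge0$.
\end{enumerate}
Assume now that $\psi\ge0$.
\begin{enumerate}\setcounter{enumi}{1}
\item Every zero of $\psi$ is the sum of a multiple of $F$ and of zeros lying between $0$ and $F$.
\item Every maximal chain is connected.
\item If $D\notin\ZZ F$, then $\{a\in\ZZ:\psi(aD)=0\}$ is $\{0\}$, $\{0,1\}$, or $\{0,-1\}$.
\end{enumerate}
\end{lemma}
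\begin{proof}
(1) The form $-D^2$ is positive definite on $\Lambda/\ZZ F$, so the minimum is attained. By periodicity it is attained at an effective divisor. Choose a smallest such divisor $D$. If $\psi(D\wedge X_0)\ge0$, then $\psi(D\vee X_0)\le\psi(D)$ by \eqref{Eq:Submod}. So $(D\vee X_0)-X_0=D-(D\wedge X_0)$ is another effective minimizer. This forces $D\wedge X_0=0$, and so $D=0$.

(2) We may assume the zero $D$ is effective and non-zero. By \eqref{Eq:Submod}, both $D\wedge F$ and $(D\vee F)-F$ are zeros. Their sum is $D$, and the second is effective and smaller than $D$. Now use induction.

(3) If $D_j=D'+D''$ with $D',D''>0$, apply \eqref{Eq:Quad} with $Z=Z_{j-1}$. The left side is positive by maximality.

(4) The function $a\mapsto\psi(aD)$ is strictly convex and is non-negative on $\ZZ$.
\end{proof}

To a degree $0$ line bundle $L$ on $X$, on $X_0$, or on $X_{\kb}$ we attach the admissible function
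\[
\psi_L(D):=L\cdot D+\tfrac1r\det\cE\cdot D-\tfrac12D\cdot(D+K).
\]
It depends only on the multi-degree of $L$. For effective $D$ we have $r\psi_L(D)=\chi(L\otimes\cE|_D)$ whenever the restriction is defined. Moreover
\begin{equation}\label{Eq:Twist}
\psi_{L(-Z)}(D)=\psi_L(Z+D)-\psi_L(Z).
\end{equation}

\begin{lemma}\label{Lem:SS}
A degree $0$ line bundle $L$ on $X_{\kb}$ is semi-stable if and only if $\psi_L\ge0$. For every such $L$, semi-stable or not, some twist $L(-Z)$ with $Z\in\Lambda$ is semi-stable.
\end{lemma}
\begin{proof}
The quotients of a line bundle are its restrictions to closed subschemes. So its stability and semi-stability depend only on its multi-degree, and we may assume $L$ is defined over $k$. Semi-stability can be tested over $k$ \cite[Cor.~1.3.8]{HL}, and on pure quotients. It therefore means that $\psi_L(D)\ge0$ for $0\le D\le X_0$. By Lemma~\ref{Lem:Lattice}(1) this is the same as $\psi_L\ge0$. For the second claim, let $Z$ minimize $\psi_L$ and use \eqref{Eq:Twist}.
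\end{proof}

\begin{proposition}\label{Prop:Map}
The identity of the Jacobian extends to a morphism $\phi\colon Q\to\bar J$. It sends the class of a semi-stable line bundle to the moduli point of that line bundle, and its image is $J$.
\end{proposition}
\begin{proof}
Let $U$ be as in Section~\ref{Sec:Review}. We claim that $U\to Q$ is faithfully flat. Both schemes are smooth over $S$, so flatness can be checked on fibers. On the generic fiber the map is smooth and surjective. On the special fiber it factors as $U_0\to P^0_0\to Q_0$. The first map is smooth, since the Picard stack of $X_0$ is a gerbe over the Picard scheme. The second is an fppf epimorphism of group schemes over a field, so it is faithfully flat. Surjectivity of $U_0\to Q_0$ follows from Lemma~\ref{Lem:SS}, because $L$ and $L(-Z)$ have the same image in $Q$.

Consequently $U\times_QU$ is flat over $S$. Its two maps to the separated scheme $\bar J$ agree on the generic fiber, so they are equal. By descent, $U\to\bar J$ factors through $Q$.
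\end{proof}

For a connected chain $Z_\bullet$ with steps $D_1,\dots,D_s$, let $\rho(Z_\bullet)$ be the dimension of the image of the restriction homomorphism
\begin{equation}\label{Eq:Res}
\Pico(X_{\kb})\longrightarrow\Pico(\bar D_1)\times\dots\times\Pico(\bar D_s).
\end{equation}

\begin{proposition}\label{Prop:Dim}
Let $L$ be a semi-stable line bundle on $X_0$, and let $W$ be the component of $Q_0$ containing its class. Let $Z_\bullet$ be a connected chain for $\psi_L$. Then $\dim\phi(W)\le\rho(Z_\bullet)$. If the chain is maximal, then equality holds, and the non-empty fibers of $W\to M$ all have dimension $g-\rho(Z_\bullet)$.
\end{proposition}
\begin{proof}
Let $T\subset\Pic(X_{\kb})$ be the component containing $L$, and let $H$ be the kernel of \eqref{Eq:Res}. Write $k_j=k_{D_j}$ and $e_j=[k_j:k]$.

A line bundle $L'\in T(\kb)$ has a filtration whose quotients are the restrictions of $L'(-Z_{j-1})$ to $D_j\otimes_k\kb$. This scheme is flat over the local Artin ring $k_j\otimes_k\kb$, which has length $e_j$, and its closed fiber is $\bar D_j$. A composition series of that ring refines the filtration. The new quotients are the sheaves
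\[
G_j(L'):=L'(-Z_{j-1})|_{\bar D_j},
\]
each repeated $e_j$ times. We have
\[
e_j\,\chi(G_j(L')\otimes\cE)=r\psi_L(Z_j)-r\psi_L(Z_{j-1})=0.
\]
So the $G_j(L')$ are semi-stable, and $L'$ is S-equivalent to $\bigoplus_jG_j(L')^{\oplus e_j}$. Thus $T\to M$ is constant on cosets of $H(\kb)$. Since $T$ surjects onto $W$ and $\bar J\to M$ is finite, the inequality follows.

Suppose the chain is maximal. We claim that $G_j(L')$ is stable. This depends only on the multi-degree, so we may take $L'=L$. By maximality and \eqref{Eq:Twist}, the sheaf $G=L(-Z_{j-1})|_{D_j}$ is a simple object in the abelian category of semi-stable sheaves on $X_0$. Its endomorphism ring is $k_j$. Let $k'/k_j$ be a finite extension. As a sheaf on $X_0$, $G\otimes_{k_j}k'$ is a direct sum of copies of $G$. So a subsheaf $G'$ with $\chi(G'\otimes\cE)=0$ has the form $G\otimes_{k_j}V$ for a $k_j$-subspace $V\subset k'$. It is preserved by $k'$ only if $V=0$ or $V=k'$. This proves the claim.

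The S-equivalence class of $L'$ now determines each $G_j(L')$ up to finitely many choices. Hence each non-empty fiber of $T(\kb)\to M(\kb)$ is a finite union of cosets of $H(\kb)$, and has dimension $\dim T-\rho(Z_\bullet)$. The map $T\to W_{\kb}$ is faithfully flat of relative dimension $\dim T-g$. The remaining assertions follow.
\end{proof}

For a vertical divisor $V$ and an integer $n\ge1$, put
\begin{equation}\label{Eq:Perturb}
\cE_{V,n}:=\cE^{\oplus(n-1)}\oplus\cE(V).
\end{equation}
Replacing $\cE$ by this polarization adds $V\cdot D/n$ to $\psi_L(D)$. The intersection form is non-degenerate on $\Lambda/\ZZ F$, so every admissible function is $\psi_{\cO_X}$ for some polarization. Proposition~\ref{Prop:Dim} therefore shows the following for every admissible $\psi\ge0$. All maximal chains give the same number, which we call $\rho(\psi)$, and
\begin{equation}\label{Eq:Mono}
\rho(\psi)\le\rho(Z_\bullet)\quad\text{for every connected chain }Z_\bullet.
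\end{equation}
The chain $0<F<2F<\dots<dF$ is always connected. So \eqref{Eq:GenusF} gives
\begin{equation}\label{Eq:Bound}
\rho(\psi)\le1+\frac{g-1}{m},
\end{equation}
with equality if all zeros of $\psi$ between $0$ and $X_0$ are multiples of $F$.

It remains to decide when $\rho(\psi)=g$. We first reduce to the minimal model.

\begin{lemma}\label{Lem:Blowup}
Let $\beta\colon X\to X'$ be the blow-up of a regular family at a closed point. Then $X_0$ and $X'_0$ have the same multiplicity. If $\psi\ge0$ is admissible on $X$, then so is $\psi':=\psi\circ\beta^*$ on $X'$, and $\rho(\psi')=\rho(\psi)$. The zeros of $\psi'$ between $0$ and $X_0'$ are the push-forwards of the zeros of $\psi$ between $0$ and $X_0$.
\end{lemma}
\begin{proof}
Let $C$ be the exceptional curve and $D$ an effective vertical divisor on $X'$. Since $R\beta_*\cO_X=\cO_{X'}$, we have $H^i(\cO_D)=H^i(\cO_{\beta^*D})$. If $C\le\beta^*D$, this group also equals $H^i(\cO_{\beta^*D-C})$, because the kernel of the restriction is $\cO_C(-1)$. As $F=\beta^*F'$, the multiplicities agree.

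We have $\psi(\beta^*Z+aC)=\psi'(Z)+\psi(aC)$. By Lemma~\ref{Lem:Lattice}(4), there is an $\epsilon\in\{0,1,-1\}$ such that the zeros of $\psi$ are the divisors $\beta^*Z+aC$ with $\psi'(Z)=0$ and $a\in\{0,\epsilon\}$. This proves the last assertion.

Pull back a maximal chain for $\psi'$ with steps $D_j$. If $\epsilon=0$, the result is maximal for $\psi$. Otherwise we get a maximal chain by splitting each step $\beta^*D_j$ that contains $C$ into the two steps $C$ and $\beta^*D_j-C$, in the order dictated by $\epsilon$. The steps $C$ contribute nothing to \eqref{Eq:Res}, since $\bar C=\mathbb P^1$. On the source of \eqref{Eq:Res} and on each remaining factor, pull-back is an isomorphism on Lie algebras by the first paragraph, and hence an isogeny. So $\rho(\psi)=\rho(\psi')$.
\end{proof}

\begin{proposition}\label{Prop:Spine}
Let $\psi\ge0$ be admissible. Then $\rho(\psi)=g$ if and only if both of the following hold: $m=1$ or $g=1$; and every zero of $\psi$ between $0$ and $X_0$ is a spine.
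\end{proposition}
\begin{proof}
By Lemma~\ref{Lem:Blowup} we may assume $X$ is minimal. If $g=1$, then $K$ has degree $0$ on every component. In that case $D^2$ is even for all $D\in\Lambda$, so there are no tails, and the spines are the multiples of $F$.

\emph{The conditions are sufficient.} For $g=1$ this is the equality case of \eqref{Eq:Bound}. So assume $m=1$. Then $X_0=F$ and $h^1(\cO_{X_0})=g$. Take a maximal chain with steps $D_1,\dots,D_s$. If $s=1$, then \eqref{Eq:Res} is the identity. Suppose $s>1$. For $i<j$ we have $D_i\le Z_i$ and $D_j\le X_0-Z_i$, so distinct steps meet only in separating nodes. At such a node, which is a $k$-point, $X_0$ consists of two regular branches crossing transversally. As $X_0$ is connected, each $D_j$ contains one of these nodes, so $k_{D_j}=k$. The curve $X_0$ is obtained by gluing the $D_j$ at these nodes. The gluing graph is a tree, because each node disconnects $X_0$. Hence \eqref{Eq:Res} is an isomorphism and $\rho(\psi)=g$.

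\emph{The conditions are necessary.} Assume $\rho(\psi)=g$. By \eqref{Eq:Bound}, $m=1$ or $g=1$.

Let $A_1,\dots,A_t\in\Lambda$ represent, up to sign, the classes in $\Lambda/\ZZ F$ of self-intersection $-1$. They are pairwise orthogonal by the Cauchy--Schwarz inequality. Hence
\[
\Lambda=\Lambda'\oplus\ZZ A_1\oplus\dots\oplus\ZZ A_t,
\]
where $\Lambda'$ is the orthogonal complement of the $A_i$. Every $D\in\Lambda'\setminus\ZZ F$ has $D^2\le-2$. For $D\in\Lambda'$ we have
\begin{equation}\label{Eq:Split}
\psi\Bigl(D+\sum a_iA_i\Bigr)=\psi(D)+\sum\psi(a_iA_i).
\end{equation}

\emph{Step 1: every zero of $\psi$ in $\Lambda'$ is a multiple of $F$.} Define
\[
\theta\Bigl(D+\sum a_iA_i\Bigr):=\psi(D)+\tfrac12\sum a_i^2\qquad(D\in\Lambda').
\]
This function is admissible and non-negative, and its zeros are the zeros of $\psi$ in $\Lambda'$. Suppose one of them is not in $\ZZ F$. By Lemma~\ref{Lem:Lattice}(2), $\theta$ has a zero $0<Z<F$. Refine $0<Z<F<F+Z<\dots<dF$ to a maximal chain for $\theta$. By Lemma~\ref{Lem:Lattice}(3), this is a connected chain for $\psi$. Each step $D$ lies in $\Lambda'$ and satisfies $0<D<F$, so $D^2\le-2$.

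We claim that each step satisfies
\begin{equation}\label{Eq:Adj}
2h^1(\cO_{\bar D})\le K\cdot D.
\end{equation}
Put $e=[k_D:k]$, and write $K\cdot D=e\kappa$ and $D^2=-e\nu$ with integers $\kappa\ge0$ and $\nu\ge1$. Adjunction gives $2h^1(\cO_{\bar D})=2+\kappa-\nu$. If $\nu\ge2$, this is at most $\kappa$. If $\nu=1$, then $e\ge2$ and $\kappa$ is odd, so $1+\kappa\le2\kappa\le e\kappa$. This proves \eqref{Eq:Adj}. Summing over the steps and using \eqref{Eq:Mono}, we get $2\rho(\psi)\le K\cdot X_0=2g-2$, a contradiction.

If $g=1$, then $t=0$ and we are done. So assume $m=1$, and hence $F=X_0$. By Lemma~\ref{Lem:Lattice}(4), we can choose the signs of the $A_i$ so that $\psi(aA_i)=0$ implies $a\in\{0,1\}$. Let $\Sigma$ be the set of $i$ with $\psi(A_i)=0$. By Step 1 and \eqref{Eq:Split}, the zeros of $\psi$ are the divisors
\begin{equation}\label{Eq:Zeros}
cX_0+\sum_{i\in\Sigma'}A_i\qquad(c\in\ZZ,\ \Sigma'\subset\Sigma).
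\end{equation}
Apply Lemma~\ref{Lem:Lattice}(2) to $A_i$ for $i\in\Sigma$. By \eqref{Eq:Zeros}, one of the summands is congruent to $A_i$ modulo $X_0$. So we may assume $0<A_i<X_0$.

\emph{Step 2: for $i\in\Sigma$, the divisor $A=A_i$ is a tail.} Put $A^c=X_0-A$. Then $(A^c)^2=-1$ and $A\cdot A^c=1$. If $A=A'+A''$ with $A',A''>0$, then
\[
2A'\cdot A''=-1-(A')^2-(A'')^2>0.
\]
So $A$ is $1$-connected, and $k_A=k$ because $[k_A:k]$ divides $A\cdot A^c$. The same holds for $A^c$. From $\chi(\cO_{X_0})=\chi(\cO_A)+\chi(\cO_{A^c})-1$ we get $h^1(\cO_A)+h^1(\cO_{A^c})=g$. Applying \eqref{Eq:Mono} to the chain $0<A<X_0$, we see that
\[
\Pico(X_{\kb})\longrightarrow\Pico(A_{\kb})\times\Pico(A^c_{\kb})
\]
is surjective.

Suppose $C:=A\wedge A^c$ is non-zero. Then $0\le(A-C)\cdot(A^c-C)=1+C^2$, so $C^2=-1$. Hence $K\cdot C$ is odd, and therefore positive. It follows that $\chi(\cO_C)\le0$, so $\Pico(C_{\kb})\ne0$. Choose $L\in\Pico(A_{\kb})$ that is non-trivial on $C_{\kb}$. The pair $(L,\cO)$ does not come from $X_{\kb}$, which contradicts surjectivity. So $C=0$ and $A$ is a tail.

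Finally, let $0\le D\le X_0$ be a zero of $\psi$. Near a point that is not a separating node, each $A_i$ with $i\in\Sigma$ coincides with $0$ or with $X_0$. By \eqref{Eq:Zeros}, $D$ coincides there with an integer multiple of $X_0$, which must be $0$ or $X_0$. So $D$ is a spine.
\end{proof}

We can now describe $\phi$ component by component.

\begin{theorem}\label{Thm:Main}
Let $X\to S$ be a regular family and $\cE$ a polarization. Let $Q'\subset Q$ be the open subscheme obtained by deleting the components $W$ of $Q_0$ with $\dim\phi(W)<g$.
\begin{enumerate}
\item The component containing a semi-stable line bundle $L$ lies in $Q'$ if and only if $m=1$ or $g=1$, and every $0\le D\le X_0$ with $\chi(L\otimes\cE|_D)=0$ is a spine.
\item The restriction of $\phi$ to $Q'$ is an open immersion. If $Q=N$, its image is the smooth locus of $\bar J\to S$.
\item We have $J=N$ if and only if $Q'=Q=N$.
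\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) combines Propositions~\ref{Prop:Dim} and~\ref{Prop:Spine}.

By Proposition~\ref{Prop:Dim}, the morphism $Q'\to\bar J$ is quasi-finite. It is separated and birational, and $\bar J$ is normal. So it is an open immersion by Zariski's Main Theorem.

Suppose $Q=N$. The N\'eron mapping property gives a morphism $u\colon\bar J^{\mathrm{sm}}\to Q$, and $\phi\circ u$ is the inclusion. A component of the special fiber of $\bar J^{\mathrm{sm}}$ has dimension $g$. If $u$ maps it into $W$, then it is contained in $\phi(W)$, and so $W\subset Q'$. Thus $\bar J^{\mathrm{sm}}\subset\phi(Q')$, which proves (2).

If $Q'=Q=N$, then $J=\phi(Q)=N$ by (2). Conversely, suppose $J=N$. Then $\phi\colon Q\to J$ is a surjective homomorphism of smooth group schemes of the same dimension, so it is quasi-finite. Hence $Q'=Q$, and $\phi\colon Q\to J$ is an isomorphism by (2).
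\end{proof}

By Lemma~\ref{Lem:SS}, every component of $Q_0$ contains the class of a semi-stable line bundle on $X_0$. So $Q'=Q$ is equivalent to conditions (b) and (c) together, and Theorem~\ref{ThmA} follows.

\section{Applications}\label{Sec:Apps}

In this section $X\to B$ is a regular family over a Dedekind scheme.

\begin{corollary}\label{Cor:Fine}
If $\cE$ is fine, then $J=N$.
\end{corollary}
\begin{proof}
We may assume $B=S$. Semi-stable line bundles exist by Lemma~\ref{Lem:SS}, and they are stable over $\kb$. So the only critical divisors are $0$ and $X_0$, and $H^0(\cO_{X_0})=k$. Since $F$ is critical, $F=X_0$ and $m=1$. This verifies (b) and (c).

For (a) we use the argument of \cite{Kass}. A point of $Q(\eta)$ extends to a section of $M$. After an extension of $R$, this section comes from a flat family whose generic fiber is a line bundle. The special fiber of such a family has numerical rank $1$, so it is stable. Thus the section lies in the stable locus. As $R$ is strictly henselian, the section comes from an $S$-flat sheaf on $X$ with pure fibers. This sheaf is Cohen--Macaulay on a regular surface, so it is a line bundle. Hence $Q(S)\to Q(\eta)$ is surjective, and Fact~\ref{Fact:Raynaud} applies.
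\end{proof}

\subsection{Esteves Jacobians}
Let $\sigma$ be a section of $X\to B$. It lies in the smooth locus because $X$ is regular. Call a sheaf $I$ of numerical rank $1$ \textbf{$\sigma$-quasi-stable} if it is semi-stable and $\chi(I'\otimes\cE)>0$ for every proper pure quotient $I'$ whose support meets $\sigma$. For reduced fibers this is the definition in \cite{Est01}. Esteves allows sheaves of any degree, but twisting by a multiple of $\sigma$ reduces to degree $0$.

\begin{corollary}\label{Cor:Esteves}
There is a fine polarization whose semi-stable sheaves of numerical rank $1$ are exactly the $\sigma$-quasi-stable sheaves. In particular, the moduli space of $\sigma$-quasi-stable line bundles is $N$.
\end{corollary}
\begin{proof}
Only finitely many components of fibers are disjoint from $\sigma$, and the intersection form on them is negative definite. So some vertical divisor $V$ has positive degree on each of them.

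Let $I$ be pure of numerical rank $1$, and let $I'$ be a proper non-zero pure quotient with fundamental cycle $Z$. Exactly one of $Z$ and its complement in the fiber meets $\sigma$. Therefore $V\cdot Z<0$ if $Z$ meets $\sigma$, and $V\cdot Z>0$ otherwise. With the notation \eqref{Eq:Perturb},
\[
\chi(I'\otimes\cE_{V,n})=n\chi(I'\otimes\cE)+rV\cdot Z.
\]
There are finitely many such $Z$, so we can choose $n$ larger than every $r|V\cdot Z|$. Then this number is never zero. It is positive exactly when $\chi(I'\otimes\cE)>0$, or when $\chi(I'\otimes\cE)=0$ and $Z$ misses $\sigma$. So $\cE_{V,n}$ has the required property, and Corollary~\ref{Cor:Fine} applies.
\end{proof}

\subsection{Simpson Jacobians}
Let $b\in B$ be a closed point and $C$ a component of $X_b$. Let $n_C$ be the sum of the multiplicities, in the geometric fiber, of the components lying over $C$. Let $n_b$ be the greatest common divisor of the $n_C$.

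\begin{proposition}\label{Prop:Exist}\leavevmode
\begin{enumerate}
\item If $\gcd(n_b,g-1)=1$ for all $b$, then there is a fine polarization.
\item If all components of all fibers are geometrically irreducible, then there is a polarization whose critical divisors are all multiples of $F$.
\end{enumerate}
For $g\ge2$, both can be taken to be Simpson polarizations.
\end{proposition}
\begin{proof}
Consider the finitely many cycles $Z$ lying strictly between $0$ and the cycle of a geometric fiber. Put $\mu(Z)=\frac1r\deg_Z\det\cE$. If a sheaf $I'$ with cycle $Z$ has $\chi(I'\otimes\cE)=0$, then $\mu(Z)=-\chi(I')$ is an integer.

Let $m_C$ be the multiplicity of $C$ in $X_b$, and $z_C$ the sum of the multiplicities in $Z$ of the components over $C$. A line bundle on $X$ has the same degree on conjugate components. So its degree on $Z$ equals its degree on the $\QQ$-divisor $Z^\flat=\sum_C(z_C/n_C)\,m_CC$.

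Choose a vertical divisor $V$ with $V\cdot Z^\flat\ne0$ for every $Z^\flat$ that is not proportional to its fiber. This only requires avoiding finitely many hyperplanes. Replacing $\cE$ by $\cE_{V,n}$ adds $V\cdot Z^\flat/n$ to $\mu(Z)$. For a Simpson polarization, replacing $\cL$ by $\cL^{\otimes n}(V)$ adds $(g-1)V\cdot Z^\flat/(n\delta)$. Make the first replacement, or the second if $g\ge2$, with $n$ large. Then $\mu(Z)$ can be an integer only if $Z^\flat=\lambda X_b$ for some $0<\lambda<1$. This proves (2).

If $Z^\flat=\lambda X_b$, then $\lambda n_b\in\ZZ$ and $\mu(Z)=\lambda(g-1)$. Under the hypothesis of (1), this is not an integer. So the polarization is fine.
\end{proof}

Suppose the residue fields at closed points are algebraically closed. Then $n_b$ is the multiplicity of $X_b$, so a fine polarization exists if no fiber is multiple. The converse was shown in the proof of Corollary~\ref{Cor:Fine}.

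For $g=1$ a fine \emph{Simpson} polarization exists only when all fibers are integral, and then every polarization is fine. To see this, let $X_b=\sum m_CC$ be a non-integral fiber, and choose a line bundle $L_C$ with $\chi(L_C)=0$ on each $C$. Then $\bigoplus L_C^{\oplus m_C}$ is strictly semi-stable for every ample $\cL$.

\subsection{Genus $1$ Curves}
In genus $1$, a coarse moduli space recovers the N\'eron model even when no fine one exists.

\begin{corollary}\label{Cor:Genus1}
Let $g=1$. Assume the residue fields at closed points are perfect and the components of the fibers are geometrically irreducible. Then $J=N$ for a suitable polarization. The family may have multiple fibers, tame or wild.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{ThmA} to the polarization of Proposition~\ref{Prop:Exist}(2).
\end{proof}

Together with the necessity of (b) in Theorem~\ref{ThmA}, the results of this section prove Corollary~\ref{CorB}.

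\section{Multiple Fibers}\label{Sec:Multiple}

We now prove Theorem~\ref{ThmC}. Thus $k=\kb$, $X_0=mF$, $Q=N$, and $h=\dim\Pico(F)$. In both parts we show that the moduli point of a general line bundle $L$ depends only on $L|_F$.

\begin{example}\label{Ex}
Let $g\ge3$ and $m=g-1$. Let $C'\to C$ be a connected \'etale $\mu_m$-cover of a complex curve of genus $2$. The diagonal action of $\mu_m$ on $C'\times\Spec\mathbb C[[t^{1/m}]]$ is free. The quotient is a regular family of genus $g$ over $\mathbb C[[t]]$ with special fiber $mC$. For every polarization, the special fiber of $J$ has dimension $2$. By Theorem~\ref{Thm:Main}(2), $\bar J\to S$ is smooth at no point of its special fiber.
\end{example}

\subsection{Other Models}
The next lemma is known for nodal curves \cite[Lemma~2.1]{Bea} and for exceptional cycles of complex surface singularities \cite{NN}. We give a proof valid in all characteristics.

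\begin{lemma}\label{Lem:Generic}
Let $0<Z\le X_0$. Fix a multi-degree on $Z$ such that its line bundles satisfy $\chi(L|_D)\ge0$ for all $0<D\le Z$. Then $H^1(Z,L)=0$ for general $L$ of that multi-degree.
\end{lemma}
\begin{proof}
By induction, a general $L$ has $H^1(D,L|_D)=0$ for all $0<D<Z$. Also $h^0$ is constant near $L$ on the smooth stack of line bundles. By Grauert's theorem, every section $s$ of $L$ then extends to every first-order deformation of $L$. That is, $\xi\cup s=0$ for all $\xi\in H^1(\cO_Z)$.

Suppose $H^1(Z,L)\ne0$. By duality there is a non-zero map $\tau\colon L\to\omega_Z$. Its image is a pure quotient $L|_D$, and $H^1(L|_D)\ne0$ by duality again. So $D=Z$ and $\tau$ is injective. Since $\chi(L)\ge0$, there is a non-zero section $s$ of $L$. The non-zero section $\tau(s)$ of $\omega_Z$ pairs non-trivially with some $\xi\in H^1(\cO_Z)$. This contradicts $\xi\cup s=0$.
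\end{proof}

Let $Y$ be as in Theorem~\ref{ThmC}(1), with polarization $\cE$. After blowing up closed points of $X$, which does not change $m$, we have a morphism $\beta\colon X\to Y$. It is an isomorphism over the complement $Y^\circ$ of a finite set. Let $\iota\colon Y^\circ\to Y$ be the inclusion. We form the functions $\psi_L$ using $\beta^*\cE$.

\begin{lemma}\label{Lem:Push}
Let $L$ be a degree $0$ line bundle on $X$ with $\psi_L(Z)\ge0$ for every $\beta$-exceptional divisor $Z$, effective or not. If $L|_{X_0}$ is general in its multi-degree, then $R^1\beta_*L=0$ and $\beta_*L=\iota_*(L|_{Y^\circ})$.
\end{lemma}
\begin{proof}
For effective exceptional $Z$ we have $\psi_L(Z)=\chi(L|_Z)$ and $\psi_L(-Z)=\chi(\omega\otimes L^{-1}|_Z)$. By Lemma~\ref{Lem:Generic}, both $L$ and $\omega\otimes L^{-1}$ have vanishing $H^1$ on the exceptional part of $X_0$. The pure $1$-dimensional part of a fiber of $\beta$ is a subscheme of that divisor, so $H^1$ vanishes on every fiber. The functor $R^1\beta_*$ is right exact, and so commutes with restriction to fibers. Hence $R^1\beta_*L=R^1\beta_*(\omega\otimes L^{-1})=0$.

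It follows that $H^1(Z,\omega\otimes L^{-1})=0$ for every effective exceptional $Z$. By duality $H^0(Z,L(Z))=0$, so $\beta_*L=\beta_*L(Z)$. The union of these sheaves over all $Z$ is $\iota_*(L|_{Y^\circ})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}(1)]
Fix a component of $N_0$. By Lemma~\ref{Lem:SS}, it is the image of the line bundles of some multi-degree with $\psi_L\ge0$. Let $L$ be a line bundle on $X$ whose restriction to $X_0$ is general in this multi-degree.

For each $0\le D\le X_0$, let $\tilde D$ minimize $\psi_L$ among the divisors that differ from $D$ by an exceptional divisor. For $D=iF$ we take $\tilde D=D$. By \eqref{Eq:Twist}, Lemma~\ref{Lem:Push} applies to the finitely many bundles $L(-\tilde D)$. Put
\[
\cI:=\beta_*L,\qquad \cI_D:=\beta_*L(-\tilde D)=\iota_*\bigl(L(-D)|_{Y^\circ}\bigr)\subset\cI.
\]
For large $n$ the divisor $\tilde D+nX_0$ is effective, and $\cI/\pi^n\cI_D=R\beta_*(L|_{\tilde D+nX_0})$. Since $\cI_D$ is $S$-flat, $\chi((\cI_D/\pi^n\cI_D)\otimes\cE)=0$. Therefore
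\begin{equation}\label{Eq:PushChi}
\chi\bigl((\cI/\cI_D)\otimes\cE\bigr)=r\psi_L(\tilde D)\ge0.
\end{equation}

The sheaf $\cI/\pi\cI$ embeds in the push-forward of its restriction to $Y^\circ$, so it is pure. A pure quotient of it is determined by its restriction to $Y^\circ$, and hence equals $\cI/\cI_D$ for some $D$. By \eqref{Eq:PushChi}, $\cI/\pi\cI$ is semi-stable. Equality holds in \eqref{Eq:PushChi} for $D=iF$. So $\cI/\pi\cI$ is S-equivalent to
\[
\bigoplus_{i=0}^{m-1}\cI_{iF}/\cI_{(i+1)F}=\bigoplus_{i=0}^{m-1}\beta_*\bigl(L(-iF)|_F\bigr),
\]
which depends only on $L|_F$.

A morphism $N\to M$ extending the identity takes the section defined by $L$ to the section defined by $\cI$, because the two agree at $\eta$. So, on a dense open set of line bundles of our multi-degree, the map to $M$ is constant on the fibers of restriction to $F$. Its image has dimension at most $h$.
\end{proof}

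\subsection{Other Stability Conditions}
The test family below is a version, in $m$ variables, of the one used to define S-completeness in \cite{AHH}. We use two facts. The stack of coherent sheaves on $X/S$ has affine diagonal, as follows from \cite[III, 7.7.8]{EGA}. An adequately affine morphism of algebraic spaces is affine \cite[Thm.~4.3.1]{Alp}.

\begin{proof}[Proof of Theorem~\ref{ThmC}(2)]
Let $\cU\to M'$ be the adequate moduli space. Consider a flat family of sheaves over a reduced, flat $S$-scheme $T$ that consists of degree $0$ line bundles over $T_\eta$. The preimage $T^\circ$ of $\cU$ is locally closed in $T$ and contains $T_\eta$, so it is open. In particular, the line bundles on $X_0$ that lie in $\cU$ form an open subset of $P^0_0$.

Let $L$ be a line bundle on $X$ whose restriction to $X_0$ is general in a component of this open set. Since $\cO_X(F)$ has multi-degree $0$, all the bundles $L_i:=L(-iF)$ lie in $\cU$. We identify $L_{i+m}$ with $L_i$ by means of $\pi$, and take $i\in\ZZ/m$. We then have inclusions $s\colon L_{i+1}\to L_i$ with $s^m=\pi$.

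Let $T=\Spec R[t_1,\dots,t_m]/(t_1\cdots t_m-\pi)$, a regular scheme. Let $\cG$ be the cokernel of the endomorphism of $\bigoplus_iL_i\otimes\cO_T$ that sends $x\in L_{i+1}$ to
\[
(s(x),-t_ix)\in L_i\oplus L_{i+1}.
\]

We check that $\cG$ is $T$-flat. Locally on $X$ for the fppf topology, we can trivialize the $L_i$ so that $s$ becomes a single function with $s^m=\pi$. The resulting chart is flat over the discrete valuation ring $R[s]/(s^m-\pi)$. On it, $\cG$ is pulled back from the cokernel of $s-\Theta$ over $\cO_T[s]/(s^m-\pi)$, where $\Theta$ is the cyclic matrix with entries $t_i$. Because $\Theta^m=\pi$, that cokernel is the free module $\cO_T^{\oplus m}$, with $s$ acting as $\Theta$. Flatness follows.

Where all $t_j$ with $j\ne i$ are invertible, eliminating generators gives $\cG\cong L_{i+1}\otimes\cO_T$. So the complement of $T^\circ$ in $T$ has codimension at least $2$. At the origin, the fiber of $\cG$ is $\bigoplus_iL_i|_F$.

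The morphism $T^\circ\to\cU$ is affine, because $T$ is affine and the stack of sheaves has affine diagonal. So $T^\circ\to M'$ is adequately affine, and hence affine. On the generic fiber it factors through the section $S\to M'$ defined by $L$. As $M'$ is separated, it does so everywhere. Thus $T^\circ$ is an affine scheme, and the codimension estimate forces $T^\circ=T$.

It follows that $\bigoplus_iL_i|_F$ lies in $\cU$ and has the same image in $M'$ as $L|_{X_0}$. So the image of a general $L|_{X_0}$ depends only on $L|_F$, which gives the bound.
\end{proof}

\begin{thebibliography}{MRV17}

\bibitem[Ale04]{Ale} V.~Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).

\bibitem[Alp14]{Alp} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014).

\bibitem[AHH23]{AHH} J.~Alper, D.~Halpern-Leistner, and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

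\bibitem[Bea77]{Bea} A.~Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977).

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Cap12]{Cap} L.~Caporaso, \emph{Compactified Jacobians of N\'eron type}, Rend. Lincei Mat. Appl. \textbf{23} (2012).

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem[Est01]{Est01} E.~Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Est09]{Est09} E.~Esteves, \emph{Compactified Jacobians of curves with spine decompositions}, Geom. Dedicata \textbf{139} (2009).

\bibitem[FPV25]{FPV} M.~Fava, N.~Pagani, and F.~Viviani, \emph{A new class of compactified Jacobians for families of reduced curves}, arXiv:2505.08609.

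\bibitem[HL10]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[Kas13]{Kass} J.~L.~Kass, \emph{Two ways to degenerate the Jacobian are the same}, Algebra Number Theory \textbf{7} (2013); arXiv:1012.2576.

\bibitem[Kol25]{Kol} J.~Koll\'ar, \emph{N\'eron models, minimal models, and birational group actions}, arXiv:2502.13800.

\bibitem[Lan04]{Lan} A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004).

\bibitem[Liu02]{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem[Mar96]{Mar} M.~Maruyama, \emph{Construction of moduli spaces of stable sheaves via Simpson's idea}, in Moduli of vector bundles, Dekker, 1996.

\bibitem[MRV17]{MRV} M.~Melo, A.~Rapagnetta, and F.~Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. \textbf{369} (2017).

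\bibitem[MV12]{MV} M.~Melo and F.~Viviani, \emph{Fine compactified Jacobians}, Math. Nachr. \textbf{285} (2012).

\bibitem[NN19]{NN} J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities I. Generalities and examples}, Math. Ann. \textbf{375} (2019).

\bibitem[OS79]{OS} T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979).

\bibitem[Ram72]{Ram} C.~P.~Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. \textbf{36} (1972).

\bibitem[Ray70]{Ray} M.~Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[Sim94]{Sim} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).

\bibitem[Viv23]{Viv} F.~Viviani, \emph{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

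\end{thebibliography}

\end{document}
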